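\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\di}{\operatorname{div}}

\begin{document}

\title[A short proof of the absence of $L^p$ spectrum]{A short proof of the absence of $L^p$ spectrum for asymptotically flat diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $-\di(A(x)\nabla u)=u$ outside a ball of $\Rn$, with $A$ uniformly elliptic, Lipschitz and asymptotically flat. Banerjee and Garofalo proved that $u\in L^p$ forces $u\equiv0$ when $0<p<\frac{2n}{n-1}$. We give a short proof which needs no weight function and no large parameter. It combines one Rellich identity with the Cauchy--Schwarz inequality on spheres. It also covers the endpoint $p=\frac{2n}{n-1}$, which they left open.
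\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

A wave of positive energy cannot decay quickly at infinity. The first precise form of this principle is due to Rellich \cite{Rel}: the equation $-\Delta u=u$ has no nonzero square-integrable solution in
\[
\Om=\{x\in\Rn\mid |x|>1\},\qquad n\ge2.
\]
Its extensions by Kato \cite{Ka} and Agmon \cite{Ag} rule out positive eigenvalues for large classes of Schr\"odinger operators. The radial solution $|x|^{-\frac{n-2}2}J_{\frac{n-2}2}(|x|)$ lies in $L^p(\Om)$ exactly when $p>\frac{2n}{n-1}$, and Banerjee and Garofalo \cite{BG1} showed that no nonzero solution does better.

In \cite{BG2} the same authors considered the equation
\begin{equation}\label{eq}
-\di(A(x)\nabla u)=u\qquad\text{in }\Om,
\end{equation}
with $A$ asymptotically flat. They excluded nonzero $L^p$ solutions for $0<p<\frac{2n}{n-1}$, and raised the question of the endpoint. The purpose of this note is to give a simple proof of their theorem. The endpoint comes at no extra cost.

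The usual proofs of results of this type conjugate the equation by a weight containing a large parameter. Kato's method, to which the proof in \cite{BG2} belongs, uses two monotone functionals. One is built on $|x|^\ell u$ with $\ell$ large, the other on $|x|^{\frac{n-1}2}u$, and positivity is transferred from the first to the second. In \cite{BG2} both the weight and the multiplier must in addition be corrected by exponential factors. Earlier growth estimates for variable leading coefficients are in \cite{IU,Mo}. The commutator and Carleman methods \cite{FH,IS,KT} first show that a decaying solution decays very fast, and then that it vanishes. In particular, Koch and Tataru \cite{KT} treat asymptotically flat operators with rough potentials, and Ito and Skibsted \cite{IS} reach the sharp rate on manifolds with ends, under geometric hypotheses on the metric.

We work with $u$ itself. Let $P(r)$ be the flux through the sphere $|x|=r$ in a Rellich identity. To leading order, $P'$ is the energy of $u$ on that sphere, and $P$ is at most $r$ times that energy. Hence $P$ grows at least linearly as soon as it is positive at one large radius, and the whole problem is to find such a radius. The point is that $-P$ is also the source term in the differential inequality for the frequency of $u$. If $P$ stayed nonpositive, then $u$ would be square-integrable at infinity, while its frequency would be driven to $+\infty$. These two facts are incompatible. This argument, Lemma \ref{L:pos} below, takes the place of the weighted estimates.

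The ingredients are classical. The identity is that of Rellich and Payne--Weinberger \cite{PW}, with a multiplier of Morawetz type \cite{ML}. We take the vector field $Z$ and the factor $\mu$ from \cite{BG2}, as well as the passage from an $L^2$ bound on annuli to the $L^p$ statement. The frequency is Almgren's, adapted to Lipschitz coefficients by Garofalo and Lin \cite{GL}. The use of logarithmic convexity to limit decay goes back to Agmon and Nirenberg \cite{AN}. The closest earlier argument known to us is that of Rodnianski and Tao \cite[Sections 9--10]{RT}, who already couple a Pohozaev flux with the growth rate of the spherical mass. Their analysis is quantitative and accordingly longer. It concerns smooth metrics in geodesic normal form, and passing to that form costs a derivative which is not available here.

We now state the hypotheses, which are those of \cite{BG2}. The matrix $A=[a_{ij}]$ is real, symmetric and locally Lipschitz in $\Om$. There are $\la\in(0,1)$ and $\alpha,C_0>0$ such that, with $B=A-I_n$,
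\begin{gather}
\la|\xi|^2\le\sa A(x)\xi,\xi\da\le\la^{-1}|\xi|^2,\label{ell}\\
|B(x)|+|x||\nabla B(x)|\le C_0|x|^{-\alpha},\label{flat}
\end{gather}
for $x\in\Om$ and $\xi\in\Rn$. By a solution we mean a weak solution in $W^{1,2}_{loc}(\Om)$. No condition is imposed on $\p\Om$.

\begin{thrm}\label{T:Lp}
Let $0<p\le\frac{2n}{n-1}$. The only solution of \eqref{eq} in $L^p(\Om)$ is $u\equiv0$.
\end{thrm}

For $p<\frac{2n}{n-1}$ this is \cite[Theorem 1.1]{BG2}. The radial example above shows that the range cannot be enlarged. We deduce Theorem \ref{T:Lp} from a growth estimate.

\begin{thrm}\label{T:growth}
For every solution $u\not\equiv0$ of \eqref{eq} there are $c,\bar R>0$, depending on $u$ and $A$, such that
\begin{equation}\label{goal}
\int_{R<|x|<2R}|u|^2\,dx\ \ge\ cR\qquad\text{for all }R\ge\bar R.
\end{equation}
\end{thrm}

Given $\delta\in(0,1)$, we have $cR\ge R^{1-\delta}$ for large $R$. Thus \eqref{goal} contains the lower bound $C_1R^{1-\delta}$ of \cite[Theorem 1.2]{BG2}, with $C_1=1$.

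In Section \ref{S:key} we state two differential inequalities and deduce Theorems \ref{T:growth} and \ref{T:Lp} from them. The inequalities are proved in Section \ref{S:pf}. Section \ref{S:app} contains some standard facts. The only results on elliptic equations that we quote are interior $W^{2,2}$ regularity and, for $p<2$, local boundedness.

\section{Two key differential inequalities}\label{S:key}

Fix a solution $u$ of \eqref{eq}. Taking real and imaginary parts, we may assume that $u$ is real. Decreasing $\alpha$, we may assume that $\alpha\le1$. The letter $C$ and the symbol $O(\cdot)$ involve constants depending only on $n,\la,\alpha,C_0$, and the corresponding bounds hold for all radii greater than $1$. We write $r=|x|$, $\nu=x/r$, $S_r=\{|x|=r\}$, and
\[
\mu=\sa A\nu,\nu\da,\qquad u_A=\sa A\nabla u,\nu\da,\qquad Q=\sa A\nabla u,\nabla u\da.
\]
By \eqref{ell} and the Cauchy--Schwarz inequality,
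\begin{equation}\label{cs}
\la\le\mu\le\la^{-1},\qquad u_A^2\le\mu Q.
\end{equation}

\begin{dfn}\label{D:fun}
For $r>1$ we set
\[
H(r)=\int_{S_r}\mu u^2,\qquad D(r)=\int_{S_r}u\,u_A,\qquad E(r)=\int_{S_r}(Q+u^2),
\]
and
\begin{equation}\label{P}
P(r)=r\int_{S_r}\Big(\frac{2u_A^2}{\mu}-Q+u^2\Big)+(n-1)D(r).
\end{equation}
Where $H>0$, the frequency of $u$ is $N=D/H$.
\end{dfn}

The functions $H$, $D$ and $P$ are locally absolutely continuous (see Section \ref{S:pf}), and relations involving their derivatives are meant almost everywhere. The next two results contain all the computations. They are proved in Section \ref{S:pf}.

\begin{thrm}\label{T:P}
On $(1,\infty)$ we have
\begin{equation}\label{dP}
|P'-E|\le Cr^{-\alpha}E,\qquad P\le(r+C)E.
\end{equation}
\end{thrm}

\begin{thrm}\label{T:N}
On the set where $H>0$ we have
\begin{align}
\frac{H'}{H}&=2N+\frac{n-1}r+\ve,\label{dH}\\
N'+\ve N&\ge-\frac{P}{rH},\label{dN}
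\end{align}
for a measurable function $\ve(r)=O(r^{-1-\alpha})$.
\end{thrm}

Fix $r_0>1$ with $Cr_0^{-\alpha}\le\frac12$, where $C$ is the constant in \eqref{dP}. Then
\begin{equation}\label{mono}
P'\ge\tfrac12E\ge\tfrac\la2H\qquad\text{on }[r_0,\infty).
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}\label{L:pos}
If $u\not\equiv0$, then $P(r_1)>0$ for some $r_1\ge r_0$.
\end{lemma}

\begin{proof}
Suppose that $P\le0$ on $[r_0,\infty)$. Integrating \eqref{mono}, we get
\begin{equation}\label{tail}
\frac\la2\int_r^\infty H(s)\,ds\le-P(r)<\infty,\qquad r\ge r_0.
\end{equation}
By unique continuation (Lemma \ref{L:uc}) there is $a\ge r_0$ with $H(a)>0$. Let $[a,b)$, with $b\le\infty$, be the largest such interval on which $H>0$. On it, $m(r)=\exp\int_a^r\ve$ lies between two positive constants, and \eqref{dN} reads
\begin{equation}\label{mN}
(mN)'\ge\frac mr\cdot\frac{-P}{H}\ge0.
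\end{equation}
Hence $N$ is bounded below. By \eqref{dH} there is then $K>0$ with $H'/H\ge-K$, so that
\[
H(s)\ge e^{-K(s-r)}H(r),\qquad a\le r\le s<b.
\]
In particular $H$ cannot reach zero, and $b=\infty$. Inserting the last inequality in \eqref{tail}, we find
\[
\frac{-P}{H}\ge\frac{\la}{2K}\qquad\text{on }[a,\infty).
\]
Since $\int_a^\infty dr/r=\infty$, it now follows from \eqref{mN} that $N\to+\infty$. By \eqref{dH}, the positive function $H$ is eventually increasing. This contradicts \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
By Lemma \ref{L:pos} and \eqref{mono}, $P>0$ on $[r_1,\infty)$. There \eqref{dP} gives
\[
\frac{P'}{P}\ge\frac{1-Cr^{-\alpha}}{r+C}\ge\frac1r-\frac{2C}{r^{1+\alpha}}.
\]
The last term is integrable, so $P(r)/r$ is bounded below by a positive constant. By the second inequality in \eqref{dP}, there is $c_1>0$ such that $E\ge c_1$ on $[r_1,\infty)$. For large $R$, the Caccioppoli inequality \eqref{cacc} yields
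\[
\frac{c_1R}2\le\int_{5R/4}^{7R/4}E(r)\,dr\le C\int_{R<|x|<2R}u^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lp}]
Let $u\in L^p(\Om)$ and $q=\max\{p,2\}$. If $p<2$, then $u$ is bounded in $\{|x|>2\}$ by \eqref{moser}. So in all cases $u\in L^q(\{|x|>2\})$. Since $2\le q\le\frac{2n}{n-1}$, we have $n(1-\frac2q)\le1$, and H\"older's inequality gives
\[
\int_{R<|x|<2R}u^2\le CR\,\Big(\int_{|x|>R}|u|^q\Big)^{2/q}=o(R)\qquad\text{as }R\to\infty.
\]
By Theorem \ref{T:growth}, $u\equiv0$.
\end{proof}

\section{Proof of the differential inequalities}\label{S:pf}

We use the divergence theorem in the following form. If $V\in W^{1,1}_{loc}(\Om;\Rn)$, then its flux through $S_r$ is locally absolutely continuous in $r$, and
\begin{equation}\label{flux}
\frac d{dr}\int_{S_r}\sa V,\nu\da=\int_{S_r}\di V.
\end{equation}
The three fields to which we apply \eqref{flux} are quadratic in $(u,\nabla u)$, with locally Lipschitz coefficients. They belong to $W^{1,1}_{loc}$ because $u\in W^{2,2}_{loc}$. Repeated indices are summed.

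\begin{proof}[Proof of Theorem \ref{T:P}]
Let $Z=Ax/\mu$, write $Zf=\sa Z,\nabla f\da$, and set
\[
V=2(Zu)A\nabla u-(Q-u^2)Z+(n-1)\,uA\nabla u.
\]
Since $\sa Z,\nu\da=r$ and $Zu=ru_A/\mu$, the flux of $V$ through $S_r$ is $P(r)$. By \eqref{eq} and the symmetry of $A$,
\begin{align*}
\di\big(2(Zu)A\nabla u\big)&=2a_{ij}\,\p_iZ_k\,\p_ku\,\p_ju+2a_{ij}Z_k\,\p_{ik}u\,\p_ju-2uZu,\\
\di\big((Q-u^2)Z\big)&=(Q-u^2)\di Z+(Za_{ij})\,\p_iu\,\p_ju+2a_{ij}Z_k\,\p_{ik}u\,\p_ju-2uZu,\\
\di(uA\nabla u)&=Q-u^2.
\end{align*}
The first two lines end with the same two terms, which cancel. Thus
\[
\di V=2a_{ij}\,\p_iZ_k\,\p_ku\,\p_ju-(Za_{ij})\,\p_iu\,\p_ju+(n-1-\di Z)(Q-u^2).
\]
By Lemma \ref{L:coef}, $\p_iZ_k=\delta_{ik}+O(r^{-\alpha})$ and $Za_{ij}=O(r^{-\alpha})$. Therefore
\[
\di V=2Q-(Q-u^2)+O(r^{-\alpha})(Q+u^2)=\big(1+O(r^{-\alpha})\big)(Q+u^2),
\]
and \eqref{flux} gives the first inequality in \eqref{dP}. The second follows from \eqref{P}, because \eqref{cs} implies $2u_A^2/\mu-Q\le Q$ and $|u\,u_A|\le C(Q+u^2)$.
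\end{proof}

\begin{proof}[Proof of Theorem \ref{T:N}]
The function $H$ is the flux of $u^2A\nu$. By \eqref{flux} and Lemma \ref{L:coef},
\[
H'=2D+\int_{S_r}u^2\di(A\nu)=2D+\Big(\frac{n-1}r+O(r^{-1-\alpha})\Big)H.
\]
This is \eqref{dH}, and it defines $\ve$. The function $D$ is the flux of $uA\nabla u$, so $D'=\int_{S_r}(Q-u^2)$. Comparing with \eqref{P}, and using the Cauchy--Schwarz inequality $D^2\le H\int_{S_r}u_A^2/\mu$, we obtain
\[
D'=2\int_{S_r}\frac{u_A^2}\mu+\frac{n-1}rD-\frac Pr\ \ge\ \Big(2N+\frac{n-1}r\Big)D-\frac Pr=\Big(\frac{H'}H-\ve\Big)D-\frac Pr.
\]
Since $HN'=D'-DH'/H$, this is \eqref{dN}.
\end{proof}

\section{Appendix: Standard facts}\label{S:app}

We quote two textbook results. First, since $A$ is uniformly elliptic and locally Lipschitz, every solution of \eqref{eq} belongs to $W^{2,2}_{loc}(\Om)$ and satisfies the equation almost everywhere \cite[Theorem 8.8]{GT}. In particular, $u$ and $\nabla u$ have $L^2$ traces on every sphere $S_r$, $r>1$, and this is how the integrals in Definition \ref{D:fun} are understood. Second, Moser's local bound \cite[Theorem 4.1]{HL} gives, for every $p>0$,
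\begin{equation}\label{moser}
\|u\|_{L^\infty(\{|x-y|<1/2\})}\le C(n,\la,p)\,\Big(\int_{|x-y|<1}|u|^p\,dx\Big)^{1/p},\qquad|y|>2.
\end{equation}

We have also used the Caccioppoli inequality
\begin{equation}\label{cacc}
\int_{5R/4<|x|<7R/4}(Q+u^2)\le C\int_{R<|x|<2R}u^2,\qquad R\ge8.
\end{equation}
To prove it, take $\chi\in C_0^\infty(\{R<|x|<2R\})$ equal to $1$ on the smaller annulus, with $0\le\chi\le1$ and $|\nabla\chi|\le1$. Testing \eqref{eq} with $\chi^2u$ gives
\[
\int\chi^2Q=\int\chi^2u^2-2\int\chi u\sa A\nabla u,\nabla\chi\da\le\frac12\int\chi^2Q+\int\big(\chi^2+2\la^{-1}|\nabla\chi|^2\big)u^2,
\]
and \eqref{cacc} follows.

\begin{lemma}\label{L:coef}
The field $Z=Ax/\mu$ and the matrix $A$ satisfy, almost everywhere in $\Om$,
\[
\p_iZ_k=\delta_{ik}+O(r^{-\alpha}),\qquad Za_{ij}=O(r^{-\alpha}),\qquad\di(A\nu)=\Big(\frac{n-1}r+O(r^{-1-\alpha})\Big)\mu.
\]
\end{lemma}

\begin{proof}
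We have $\mu-1=\sa B\nu,\nu\da$ and $|\nabla\nu|\le C/r$, so \eqref{flat} gives $|\mu-1|+r|\nabla\mu|\le Cr^{-\alpha}$. As $\mu\ge\la$, the matrix $M=\mu^{-1}\big(B-(\mu-1)I_n\big)$ also satisfies $|M|+r|\nabla M|\le Cr^{-\alpha}$. The first claim follows because $Z=x+Mx$. The second follows from $|Z|\le Cr$ and \eqref{flat}. For the third, note that $\di(A\nu)=\frac{n-1}r+\di(B\nu)=\frac{n-1}r+O(r^{-1-\alpha})$ and $\mu^{-1}=1+O(r^{-\alpha})$.
\end{proof}

The last lemma is a special case of unique continuation for Lipschitz coefficients, which is quoted in \cite{BG2}. We include a proof, since it follows quickly from Theorems \ref{T:P} and \ref{T:N}.

\begin{lemma}\label{L:uc}
If $u\not\equiv0$, then $H(r)>0$ for some arbitrarily large values of $r$.
\end{lemma}

\begin{proof}
Suppose that $R=\sup\{r\mid H(r)>0\}$ is finite. Then $u=0$ in $\{|x|>R\}$, and by continuity $H(R)=D(R)=P(R)=0$. Choose $a\in(1,R)$ with $H(a)>0$ and $(R-a)^2\le\la/3$. Let $b\le R$ be the first zero of $H$ after $a$.

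For $a\le r<R$, let $U=\{r<|x|<R\}$. Integration along rays from $S_R$ gives the Poincar\'e inequality $\int_Uu^2\le(R-r)^2\int_U|\nabla u|^2\le\frac13\int_UQ$. Together with \eqref{dP}, this yields
\[
|P(r)|\le C\int_U(Q+u^2)\le2C\int_U(Q-u^2)=-2CD(r).
\]
On $[a,b)$ we therefore have $N\le0$ and, by \eqref{dN}, $N'\ge C'N$ for some constant $C'$. Hence $N(r)\ge N(a)e^{C'(r-a)}$, so $N$ is bounded below on the bounded interval $[a,b)$. By \eqref{dH} the same is true of $H'/H$. This is incompatible with $H(b)=0$.
\end{proof}

\end{document}
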